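\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\mad}{\operatorname{mad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Defective DP-colorings of sparse simple graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing, Kostochka, Ma and Xu showed that for $i\geq 3$ and $j\geq 2i+1$, every
DP-$(i,j)$-critical simple graph on $n$ vertices has at least
$\frac{(2i+1)n+j-i+1}{i+1}$ edges, and that equality occurs for infinitely many
$n$. We give a short self-contained proof, valid for all $i\geq 1$ and
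$j\geq 2i+1$. One extremal choice yields a spanning forest, and the trees of this
forest are colored greedily.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Defective Coloring}

In a defective coloring, a vertex may share its color with a limited number of its
neighbors. With two colors, one asks for a partition of $V(G)$ into two sets that
induce subgraphs of maximum degree at most $i$ and at most $j$.
Lov\'asz~\cite{LL66} proved that such a partition exists if
$\Delta(G)\leq i+j+1$. Much later work replaces the maximum degree by $\mad(G)$,
the largest average degree of a subgraph of $G$. For $j\geq 2i+2$, the best
possible condition on $\mad(G)$ was found by Borodin and Kostochka~\cite{BK14}.

\subsection{Defective List Coloring}

In the list version, each vertex has its own set of available colors. Havet and
Sereni~\cite{HS06} showed that if $\mad(G)<\frac{4d+4}{d+2}$, then $G$ can be
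colored from any lists of size two so that no vertex shares its color with more
than $d$ neighbors. Hendrey and Wood~\cite{HW18} gave another proof.

\subsection{Defective DP-Coloring}

In DP-coloring, due to Dvo\v r\'ak and Postle~\cite{DP18}, each edge has its own
rule for which pairs of colors clash. The defective version below comes
from~\cite{JKMSX,JKMX}. Graphs are finite and simple unless we say otherwise.

\begin{definition}
A \emph{$2$-fold cover}, or just \emph{cover}, $\HH=(L,H)$ of a graph $G$ gives
each vertex $v$ its own pair $L(v)=\{p(v),r(v)\}$ of a \emph{poor} and a
\emph{rich node}. Here $H$ is a graph on the set of all nodes. For $u\neq v$, the
edges of $H$ between $L(u)$ and $L(v)$ form a matching, which is empty unless
$uv\in E(G)$.
\end{definition}

\begin{definition}
An \emph{$\HH$-map} $\phi$ selects a node $\phi(v)\in L(v)$ for each vertex $v$.
An edge $uv$ of $G$ is a \emph{conflict} if $\phi(u)\phi(v)\in E(H)$. A vertex $v$
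is \emph{satisfied} if $\phi(v)=p(v)$ and $v$ lies in at most $i$ conflicts, or if
$\phi(v)=r(v)$ and $v$ lies in at most $j$ conflicts. When all vertices are
satisfied, $\phi$ is an \emph{$\HH$-coloring}.
\end{definition}

\begin{definition}
A graph is \emph{$(i,j)$-colorable} if it has an $\HH$-coloring for each of its
covers $\HH$. It is \emph{$(i,j)$-critical} if it is not $(i,j)$-colorable while
all its proper subgraphs are.
\end{definition}

We write $g_{DP}(i,j,n)$ for the least number of edges of an $(i,j)$-critical
graph of order $n$. The analogous number for multigraphs, where each of several
parallel edges has its own matching, is $f_{DP}(i,j,n)$. Jing, Kostochka, Ma,
Sittitrai and Xu bounded $f_{DP}(i,j,n)$ for all $i\leq j$. In our range their
result is as follows.

\medskip
\noindent{\bf Theorem A} (\cite{JKMSX}){\bf.} {\em For $i\geq 1$ and
$j\geq 2i+1$, we have $f_{DP}(i,j,n)\geq\frac{(2i+1)n+j-2i}{i+1}$, with equality
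for infinitely many $n$.}
\medskip

Jing, Kostochka, Ma and Xu then showed that simple graphs need one more edge.

\medskip
\noindent{\bf Theorem B} (\cite{JKMX}){\bf.} {\em For $i\geq 3$ and
$j\geq 2i+1$, we have $g_{DP}(i,j,n)\geq\frac{(2i+1)n+j-i+1}{i+1}$, with equality
for infinitely many $n$.}
\medskip

Their proof considers a smallest counterexample to a more general statement, in
which the allowed number of conflicts varies from node to node. It describes the
sets of low potential by means of contractions and Hall's theorem, reduces to a
bipartite graph, and ends with an induction on orientations of an auxiliary
multigraph. Kostochka and Xu~\cite{KX24} obtained the same bound for
$i\in\{1,2\}$ and $j\geq 2i$. They work in the same framework and use discharging,
with separate reducible configurations for $i=1$ and $i=2$.

The purpose of this paper is to prove Theorem~B directly.

\section{Results}

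\begin{theorem}\label{main}
Let $i\geq 1$ and $j\geq 2i+1$. Every $(i,j)$-critical simple graph $G$ on $n$
vertices satisfies
\[
|E(G)|\geq\frac{(2i+1)n+j-i+1}{i+1}.
\]
For each such pair $(i,j)$, equality is attained for infinitely many $n$.
\end{theorem}

This contains Theorem~B. It also contains the theorem of~\cite{KX24} except for
the two pairs $(1,2)$ and $(2,4)$, which we do not treat. Put
\[
\sigma(G):=(i+1)|E(G)|-(2i+1)|V(G)|,
\]
so that the bound reads $\sigma(G)\geq j-i+1$. Applying it to a minimal subgraph
that is not $(i,j)$-colorable, we get the following.

\begin{corollary}\label{cor}
Let $i\geq 1$ and $j\geq 2i+1$. If $\sigma(G')\leq j-i$ for all subgraphs $G'$ of
a simple graph $G$, then $G$ is $(i,j)$-colorable.
\end{corollary}

To prove the bound, we split $i+1$ tokens between the ends of each edge and try to
give each vertex at most $2i+1$ tokens. The key step is to minimize, subject to
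this, the number of edges whose tokens all go to one end. These edges then form a
forest whose trees can be colored one after another. The graph, its cover and the
allowed numbers of conflicts are never modified, and no earlier theorem is used.

Several ingredients are standard. A splitting of the tokens is an orientation of
the multigraph with $i+1$ copies of each edge. Reversing paths and counting the
edges in a reachable set is the usual method for orientations with degree
constraints, a subject that goes back to Hakimi~\cite{Hak} and to Frank and
Gy\'arf\'as~\cite{FG}; the last part of the proof in~\cite{JKMX} applies this
method to the auxiliary multigraph. Fractional orientations were used to partition
sparse graphs in~\cite{NS,GKKLP}. Coloring a forest properly and accepting
conflicts on the remaining edges is also a familiar device, see
e.g.~\cite[Section~1.3]{LBGP}. Finally, the extremal graphs are those
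of~\cite{JKMX}; we only shorten the proof that they are critical.

Section~\ref{sec:tokens} builds the forest, Section~\ref{sec:proof} proves the
lower bound, and Section~\ref{sec:constr} shows that it is attained. From now on,
$i\geq 1$ and $j\geq 2i+1$.

\section{Distributions of Tokens}\label{sec:tokens}

Let $G$ be a simple graph with vertex set $\{1,\dots,n\}$.

\begin{definition}[Distribution]
A \emph{distribution} gives each edge $i+1$ tokens and divides them between its
two ends. If $u$ holds all the tokens of $uv$, then this edge is an \emph{arc}
from $u$ to $v$, written $u\to v$. An edge is \emph{shared} if each of its ends
holds at least one of its tokens.

The \emph{load} $\ell(v)$ is the total number of tokens held by $v$, and the
\emph{excess} of $v$ is $\ex(v):=\max\{0,\ell(v)-(2i+1)\}$. A vertex is
\emph{heavy} if its excess is positive, and \emph{light} otherwise.
\end{definition}

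\begin{definition}[Optimal distribution]
A distribution is \emph{optimal} if it minimizes
\begin{enumerate}[(a)]
\item the total excess $X:=\sum_v\ex(v)$;
\item subject to (a), the number of arcs;
\item subject to (a) and (b), the sum $\sum_v v\cdot\ell(v)$.
\end{enumerate}
\end{definition}

Call a path or cycle $v_0v_1\dots v_k$ \emph{usable} if $v_{t-1}$ holds a token of
$v_{t-1}v_t$ for all $1\leq t\leq k$. To \emph{push} along it is to move one such
token from $v_{t-1}$ to $v_t$ for every $t$. A push along a cycle changes no load.
A push along a path lowers $\ell(v_0)$ by one, raises $\ell(v_k)$ by one, and
changes no other load. We will use two simple facts.
\begin{enumerate}
\item[(P1)] A push along a cycle, or along a path that starts at a heavy vertex,
does not increase $X$.
\item[(P2)] Every arc along which we push becomes shared, because $i\geq 1$.
\end{enumerate}

\begin{lemma}\label{forest}
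Every optimal distribution has the following properties.
\begin{enumerate}
\item[\rm(i)] The arcs form a spanning forest in which each tree is directed
towards a root. Every heavy vertex is a root.
\item[\rm(ii)] A root $v$ lies in at most $\ell(v)$ shared edges, and a non-root
lies in at most $i$.
\item[\rm(iii)] If a shared edge joins a heavy vertex $v$ to a non-root $u$, then
the root $z$ of the tree containing $u$ satisfies $z>v$.
\end{enumerate}
\end{lemma}

\begin{proof}
No arc leaves a heavy vertex, and the arcs contain no directed cycle. Indeed, by
(P1) and (P2), a push along such an arc or cycle would reduce the number of arcs
without increasing $X$. At most one arc leaves a light vertex, since
$2(i+1)>2i+1$. This proves~(i).

A vertex holds a token of each shared edge at it. A non-root holds at most $2i+1$
tokens, and $i+1$ of them belong to its outgoing arc. This proves~(ii).

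For (iii), let $Q$ be the directed path from $u$ to $z$ in the forest. It has at
least one arc, and the root $v$ lies on it only if $v=z$. Push along $vu$ followed
by $Q$. Then $X$ does not increase, all arcs of $Q$ become shared, and $vu$ is the
only edge that can become an arc. So the number of arcs does not increase either.
If $z<v$, then the sum in (c) decreases. If $z=v$, then $Q$ has at least two arcs,
because $G$ is simple and $vu$ was shared; hence the number of arcs decreases.
Both cases contradict optimality.
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{main}}\label{sec:proof}

Let $G$ be $(i,j)$-critical, and let $\HH=(L,H)$ be a cover for which $G$ has no
$\HH$-coloring. Fix an optimal distribution. We use the following rule to color a
light vertex $v$.
\begin{enumerate}
\item[(R)] If $v$ is a root, let $\phi(v)=r(v)$. If $v\to u$ and $u$ is already
colored, let $\phi(v)$ be a node of $L(v)$ not adjacent to $\phi(u)$.
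\end{enumerate}
By Lemma~\ref{forest}(ii), a light root lies in at most $2i+1\leq j$ shared edges,
and a non-root in at most $i$. Therefore
\begin{equation}\label{light}
\text{\em a light vertex colored by {\rm(R)} is satisfied if no arc at it is a
conflict.}
\end{equation}

\begin{lemma}\label{equal}
$X=\sigma(G)$.
\end{lemma}

\begin{proof}
Let $S$ consist of the heavy vertices and all vertices that can be reached from
them by usable paths. No vertex of $S$ holds a token of an edge between $S$ and
$V(G)\setminus S$. So every such edge is an arc directed into $S$.

Suppose $S\neq V(G)$. As $G$ is critical, $G[S]$ has a coloring for the
restriction of $\HH$ to $S$. All other vertices are light. Color them by (R), in
order of increasing distance from the roots of their trees. Every arc with an end
outside $S$ has its tail outside $S$, and so is not a conflict. Hence the vertices
of $S$ remain satisfied, and the others are satisfied by~\eqref{light}. This
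contradicts the choice of $\HH$.

Thus $S=V(G)$. Now every load is at least $2i+1$, since a push from a heavy vertex
to a vertex of load at most $2i$ would decrease $X$. It follows that
$X=\sum_v\bigl(\ell(v)-(2i+1)\bigr)=\sigma(G)$.
\end{proof}

\begin{lemma}\label{large}
$X\geq j-i+1$.
\end{lemma}

\begin{proof}
Suppose $X\leq j-i$. We color the trees of the forest one at a time: first those
with light roots, and then those with heavy roots, in decreasing order of the
root. In each tree we start at the root, and we use (R) for all light vertices.
Then no arc will be a conflict, and by~\eqref{light} all light vertices will be
satisfied. It remains to choose $\phi(v)$ when the turn of a heavy root $v$ comes.

At this moment, let $a$ shared edges join $v$ to colored vertices, and let $b$
shared edges join $v$ to uncolored vertices. By Lemma~\ref{forest}(ii),
$a+b\leq 2i+1+\ex(v)$. All light roots are already colored, and by
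Lemma~\ref{forest}(iii) so are all non-roots joined to $v$ by shared edges. Thus
the $b$ edges lead to $b$ distinct heavy vertices other than $v$, and so
$b\leq X-\ex(v)$. Adding the two inequalities, we get
\[
a+2b\leq 2i+1+X\leq i+j+1.
\]
Let $a_p$ and $a_r$ be the numbers of conflicts among the $a$ edges if we choose
$p(v)$ and $r(v)$, respectively. Since the cover consists of matchings,
$a_p+a_r\leq a$. Hence $(a_p+b)+(a_r+b)\leq i+j+1$, and so $a_p+b\leq i$ or
$a_r+b\leq j$. Choose the corresponding node. Then $v$ will be satisfied even if
all the $b$ edges become conflicts. In this way we obtain an $\HH$-coloring of
$G$, a contradiction.
\end{proof}

Lemmas~\ref{equal} and~\ref{large} give $\sigma(G)\geq j-i+1$, which is the lower
bound in Theorem~\ref{main}.

\section{Constructions}\label{sec:constr}

The flags and the graphs $G_m$ below, and the way they force colors, are taken
from~\cite{JKMX}. Instead of coloring each graph $G_m-e$, we deduce that $G_m$ is
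critical from the lower bound.

\begin{definition}[Flags]
A \emph{flag} at a vertex $v$ consists of $i+2$ new vertices
$x,u_1,\dots,u_{i+1}$ and the edges $vx$, $vu_t$ and $xu_t$ for
$1\leq t\leq i+1$. In a cover, the flag is \emph{aimed at} a node
$\alpha\in L(v)$ if $\alpha$ is adjacent to the rich nodes of all the new
vertices, and $p(x)$ is adjacent to every $p(u_t)$.
\end{definition}

Aiming a flag prescribes just one pair in the matching of each of its edges, so
all flags can be aimed independently.

\begin{lemma}\label{flag}
Let $F$ be a flag at $v$ in a graph $G$.
\begin{enumerate}
\item[\rm(i)] If $F$ is aimed at $\alpha$ in a cover $\HH$, then in every
$\HH$-coloring with $\phi(v)=\alpha$, some edge of $F$ at $v$ is a conflict.
\item[\rm(ii)] For a subgraph $G'$ of $G$, the new vertices and the edges of $F$
that lie in $G'$ contribute $1$ to $\sigma(G')$ if $F\subseteq G'$, and at most
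$0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then all new vertices get their poor nodes. Then $x$ lies in $i+1$
conflicts and is not satisfied.

For (ii), count each $u_t$ together with its edges, and $x$ together with $vx$.
Then $u_t$ contributes $2(i+1)-(2i+1)=1$ if both its edges are in $G'$, and at
most $0$ otherwise. This settles the case $x\notin V(G')$. If $x\in V(G')$, then
$x$ contributes at most $-i$, with equality exactly when $vx\in E(G')$. So the
total is at most $(i+1)-i=1$, with equality exactly when $F\subseteq G'$.
\end{proof}

For $m\geq 1$, take a path $P=v_1\dots v_m$ and attach $i$ flags at each of its
vertices. Then attach one \emph{extra} flag at $v_1$ and $j+1$ \emph{extra} flags
at $v_m$. The resulting simple graph $G_m$ has $m+(i+2)(mi+j+2)$ vertices. The
next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
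For all $m\geq 1$, the graph $G_m$ is $(i,j)$-critical and $\sigma(G_m)=j-i+1$.
\end{proposition}

\begin{proof}
Aim the last $j+1$ extra flags at $r(v_m)$, and every other flag at the poor node
of its vertex on $P$. Join $r(v_t)$ to $p(v_{t+1})$ for $1\leq t<m$. Suppose that
this cover has a coloring $\phi$, and apply Lemma~\ref{flag}(i). As $i+1$ flags
are aimed at $p(v_1)$, we have $\phi(v_1)=r(v_1)$. If $\phi(v_t)=r(v_t)$ and
$t<m$, then choosing $p(v_{t+1})$ would give $v_{t+1}$ one conflict on $P$ and at
least $i$ in flags, so $\phi(v_{t+1})=r(v_{t+1})$. Hence $\phi(v_m)=r(v_m)$, and
$v_m$ lies in at least $j+1$ conflicts, a contradiction. Thus $G_m$ is not
$(i,j)$-colorable.

Let $G'$ be a subgraph of $G_m$ that contains exactly $f$ whole flags, and let
$G'\cap P$ have $s$ vertices and $c$ components. By Lemma~\ref{flag}(ii),
\begin{equation}\label{count}
\sigma(G')\leq f+(i+1)(s-c)-(2i+1)s=(f-is)-(i+1)c.
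\end{equation}
Equality holds for $G'=G_m$, which gives $\sigma(G_m)=(j+2)-(i+1)=j-i+1$.

Now let $G'$ be an $(i,j)$-critical subgraph of $G_m$. By the lower bound,
$\sigma(G')\geq j-i+1>0$. If $c=0$, then $s=f=0$, contrary to~\eqref{count}; so
$c\geq 1$. Also $f-is\leq j+2$, as there are $j+2$ extra flags. Hence
\eqref{count} forces $c=1$ and $f-is=j+2$. The second equality means that $G'$
contains all extra flags, and all flags at the vertices of $G'\cap P$. In
particular $v_1,v_m\in V(G')$, and $c=1$ gives $P\subseteq G'$. Therefore
$G'=G_m$.
\end{proof}

\begin{remark}
The weighted form of the bound, \cite[Theorem~3.2]{JKMX}, follows as well. In that
form, the nodes $p(v)$ and $r(v)$ allow $c_1(v)\in\{-1,\dots,i\}$ and
$c_2(v)\in\{-1,\dots,j\}$ conflicts, respectively. The assertion is that every
cover of $G$ has a map within these limits, provided that
\[
\sum_{v\in S}\bigl(i-j+1+c_1(v)+c_2(v)\bigr)-(i+1)|E(G[S])|\geq i-j
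\qquad\text{for all }S\subseteq V(G).
\]
To see this, attach at each $v$ exactly $i-c_1(v)$ flags aimed at $p(v)$ and
$j-c_2(v)$ flags aimed at $r(v)$. Let $G'$ be a subgraph of the new graph.
Lemma~\ref{flag}(ii) and the hypothesis for $S=V(G')\cap V(G)$ give
$\sigma(G')\leq j-i$. So the new cover has a coloring by Corollary~\ref{cor}, and
by Lemma~\ref{flag}(i) its restriction to $G$ is within the limits.
\end{remark}

\end{document}
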